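# A short proof of sharp bounds for the $k$-representation number of the random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that with high probability the $k$-representation number of $G(n,1/2)$ has order $n^2/(k\log^2 n)$ for all $1\le k\le n^{1/20}$, and that the lower bound holds for every $k$. This contains the main theorem of Basu, Rödl and Sales and closes the gap between their bounds. The lower bound is a direct count. For the upper bound we choose the representation at random, and show that the graph it represents can be coupled with $G(n,1/2)$ so that the two differ in few edges.

## 1. Introduction

The *$k$-representation number* $\theta_k(G)$ is the least $m$ for which there are sets $S_v\subseteq[m]$, $v\in V(G)$, such that distinct vertices $u,v$ are adjacent exactly when $|S_u\cap S_v|\ge k$.

We use the standard dual form. A *$k$-cover* of $G$ is a list $C_1,\dots,C_m$ of vertex sets, with repetitions allowed, such that a pair of vertices is an edge exactly when it lies in at least $k$ of the sets. The correspondence $C_i=\{v:i\in S_v\}$ shows that $\theta_k(G)$ is the least length of a $k$-cover.

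Throughout, logarithms are natural, $n$ is large, $N=\binom n2$, and "whp" means with probability tending to $1$ as $n\to\infty$.

### Previous results

Let $G\sim G(n,1/2)$. Improving a bound of Bollobás, Erdős, Spencer and West [2], Frieze and Reed [7] used a nibble argument to prove that whp $\theta_1(G)=\Theta(n^2/\log^2n)$. Guo, Patton and Warnke [8] later strengthened this result. Eaton and Grable [6] obtained the same order for every fixed $k$, with a lower bound of order $n^2/(k^4\log^2 n)$. To our knowledge, the best bounds for growing $k$ are the following, and their only proof is the original one.

**Theorem A** (Basu, Rödl and Sales [1, Theorem 1.1]). *There are absolute constants $c_1,c_2>0$ such that, for every $\epsilon>0$, whp*

$$\theta_k(G)\ge \frac{c_1n^2}{k^3\log^2n}\quad\text{if } 1<k<n^{1/2-\epsilon},$$

$$\theta_k(G)\le \frac{c_2n^2}{k^{1-4\epsilon}\log^2n}\quad\text{if } (\log\log n)^{1/\epsilon}\le k\le\log n.$$

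### What is new

We give a short, self-contained proof of a stronger statement.

**Theorem 1.** *Let $G\sim G(n,1/2)$ and let $k=k(n)$ be a positive integer.*

*(a) Whp $\displaystyle\theta_k(G)\ge\frac{n^2}{400\,k\log^2n}$.*

*(b) If $k\le n^{1/20}$, then whp $\displaystyle\theta_k(G)\le\frac{33\,n^2}{k\log^2n}$.*

Theorem A follows with $c_1=1/400$ and $c_2=33$, because $k^{1-4\epsilon}\le k\le k^3$ and $\log n\le n^{1/20}$ for large $n$. The case $k=1$ gives the Frieze–Reed theorem for $G(n,1/2)$ without a nibble. We have not optimised the constants or the exponent $1/20$.

In [1], the lower bound comes from an exchange argument for "fractional pseudocovers". We replace it with a count of covers.

The upper bound in [1] samples dense, nearly regular subgraphs of $G$. This requires a sharp count of such subgraphs through every pair of vertices, and that count takes three sections, using an extension property, backward degree sequences, a martingale and random reorderings. We avoid it by never looking for subgraphs of $G$. We choose a random list of sets first and let $H$ be the graph it $k$-covers. One second-moment calculation shows that $H$ has almost maximal entropy. Hence $H$ can be coupled with $G$ so that they differ in few pairs, and these pairs are cheap to repair.

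### Tools and credit

We use the inequalities of Markov, Jensen and Cauchy–Schwarz, and Hoeffding's bound
$$\mathbb P\big(\mathrm{Bin}(M,1/2)\le M/4\big)\le e^{-M/8}.$$
We also use two basic properties of Shannon entropy: the chain rule, and the inequality $\mathrm{Ent}(R\mid Y)\ge\mathrm{Ent}(R\mid X)$ when $Y$ is a function of $X$. Everything else is proved below.

Several ideas have precedents.

- Eaton and Grable [6] also obtain their lower bound by counting, and our final repair step is similar to the one in [1].
- Lemma 2 uses the biased Fourier expansion [11, Chapter 8], with a symmetry argument familiar from maximal correlation inequalities [5].
- Estimating entropy one vertex at a time is used for Wishart matrices in [4] and for random geometric graphs in [9].
- Lemma 4 is a special case of Marton's coupling inequality [10].
- Random intersection graphs have been compared with $G(n,p)$ in total variation, where the threshold is about $n^3$ labels [3]. We need only closeness in edit distance, for which far fewer labels suffice.

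## 2. The lower bound

Call a set $C\subseteq[n]$ *large* if $|C|-1\ge32\log n$. By Hoeffding's bound, a given large set of size $s$ contains fewer than $\frac14\binom s2$ non-edges with probability at most $e^{-s(s-1)/16}\le n^{-2s}$. There are at most $n^s$ sets of size $s$, so whp

$$\text{every large set } C \text{ contains at least } \tfrac14\tbinom{|C|}{2} \text{ non-edges.}\tag{1}$$

Suppose that a graph satisfies (1) and has a $k$-cover $C_1,\dots,C_m$ with $m\le n^2/(400k\log^2n)$. Each non-edge lies in fewer than $k$ of the sets, so
$$\sum_{C_i\text{ large}}(|C_i|-1)^2\le 2\sum_{C_i\text{ large}}\binom{|C_i|}2\le 8kN\le4kn^2 .$$
Applying Cauchy–Schwarz to the large sets gives
$$\sum_{i=1}^m(|C_i|+1)\le m(2+32\log n)+2n\sqrt{km}\le\frac{n^2}{5\log n}=:L .$$

Write out the elements of $C_1,\dots,C_m$, ending each set with the symbol $0$, and pad with zeros to length $\lfloor L\rfloor$. This word over $\{0,1,\dots,n\}$ determines the graph. The number of such graphs is therefore at most
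$$(n+1)^L=e^{(1/5+o(1))n^2}=o(2^N),$$
since $\frac15<\frac12\log2$. As $G$ is uniform over all $2^N$ graphs on $[n]$, Theorem 1(a) follows. ∎

## 3. The upper bound

Assume $k\le n^{1/20}$, and put
$$q=\left\lceil\frac{4n}{k\log n}\right\rceil .$$
Let $d$ be the least integer for which $p:=\mathbb P(\mathrm{Bin}(d,1/q)\ge k)$ is at least $1/2$. Then

$$\frac12\le p\le\frac12+\frac1q,\qquad \frac{2n}{\log n}\le\frac{kq}2\le d\le2kq.\tag{2}$$

Indeed, one extra trial raises the probability by at most $1/q$, which gives the upper bound on $p$. Markov's inequality gives $\frac12\le p\le d/(kq)$. Finally, the waiting time for the $k$th success has mean $kq$, so it is at most $2kq$ with probability at least $1/2$.

**The construction.** For words $x,y\in[q]^d$, let $f(x,y)=1$ if they agree in at least $k$ coordinates, and $f(x,y)=-1$ otherwise. Choose $x_1,\dots,x_n\in[q]^d$ independently and uniformly. Let $H$ be the graph on $[n]$ in which $uv$ is an edge when $f(x_u,x_v)=1$. The sets
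$$C_{i,a}=\{v: x_v(i)=a\},\qquad i\in[d],\ a\in[q],$$
form a $k$-cover of $H$. By (2), its length is

$$qd\le2kq^2=(32+o(1))\frac{n^2}{k\log^2n}.\tag{3}$$

### 3.1. The graph $H$ has almost maximal entropy

**Lemma 2.** *If $x,x'\in[q]^d$ agree in exactly $j$ coordinates and $y\in[q]^d$ is uniform, then*
$$\rho(x,x'):=\mathbb E\big[f(x,y)f(x',y)\big]\le\frac jd+\frac8{q^2}.$$

*Proof.* Put
$$\chi_i=\frac{q\,\mathbf 1[y(i)=x(i)]-1}{\sqrt{q-1}},\qquad \chi_A=\prod_{i\in A}\chi_i\quad(A\subseteq[d]),$$
and define $\chi_i'$ and $\chi_A'$ in the same way from $x'$. The $\chi_i$ are independent and two-valued, with mean $0$ and variance $1$. So the $\chi_A$ form an orthonormal basis for the functions of $(\chi_1,\dots,\chi_d)$.

Now $f(x,y)$ is a symmetric $\pm1$-valued function of the $\chi_i$, and $f(x',y)$ is the same function of the $\chi_i'$. Hence
$$f(x,y)=\sum_Ac_A\chi_A,\qquad f(x',y)=\sum_Ac_A\chi'_A,$$
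where $c_A$ depends only on $|A|$, $\sum_A c_A^2=1$, and $c_\emptyset=2p-1$.

Let $J=\{i:x(i)=x'(i)\}$. The pairs $(\chi_i,\chi_i')$ are independent for different $i$. Also $\mathbb E[\chi_i\chi_i']$ equals $1$ for $i\in J$ and $-1/(q-1)$ for $i\notin J$. Therefore
$$\rho(x,x')=\sum_Ac_A^2\left(\frac{-1}{q-1}\right)^{|A\setminus J|}.$$

The empty set contributes at most $4/q^2$, by (2). The sets $A\not\subseteq J$ contribute at most $1/(q-1)^2\le4/q^2$ in total, since terms with an odd exponent are nonpositive. For each $1\le r\le d$, the proportion of $r$-subsets of $[d]$ that lie in $J$ is $\binom jr/\binom dr\le j/d$. As $c_A$ depends only on $|A|$, the nonempty sets $A\subseteq J$ contribute at most $j/d$. ∎

**Lemma 3.** $\mathrm{Ent}(H)\ge N\log2-3kn^{3/2}$.

*Proof.* Let $R_v=(f(x_v,x_u))_{u<v}$ record the edges from $v$ to earlier vertices, and let $X_v=(x_1,\dots,x_{v-1})$. Since $X_v$ determines $R_1,\dots,R_{v-1}$, the chain rule gives

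$$\mathrm{Ent}(H)=\sum_{v=1}^n\mathrm{Ent}(R_v\mid R_1,\dots,R_{v-1})\ge\sum_{v=1}^n\mathrm{Ent}(R_v\mid X_v).\tag{4}$$

Fix $v$. Let $x'$ be a new independent uniform word, and put $R'=(f(x',x_u))_{u<v}$. Given $X_v$, the vectors $R_v$ and $R'$ are independent and have the same distribution, say $\pi(\,\cdot\mid X_v)$. By Jensen's inequality,

$$\mathrm{Ent}(R_v\mid X_v)=\mathbb E\big[-\log\pi(R_v\mid X_v)\big]\ge-\log\mathbb E\,\pi(R_v\mid X_v)=-\log\mathbb P(R_v=R').\tag{5}$$

To estimate this probability, condition instead on $x_v$ and $x'$. Let $j$ be the number of coordinates in which they agree. The words $x_1,\dots,x_{v-1}$ are independent, so Lemma 2 gives
$$\mathbb P(R_v=R'\mid x_v,x')=\left(\frac{1+\rho(x_v,x')}2\right)^{v-1}\le2^{-(v-1)}\exp\left(\frac{nj}d+\frac{8n}{q^2}\right).$$
Here $e^{n/d}\le\sqrt n$ by (2), and $8n/q^2\le1$. Since $j\sim\mathrm{Bin}(d,1/q)$ and $d\le2kq$,
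$$\mathbb P(R_v=R')\le2^{-(v-1)}\,e\left(1+\frac{\sqrt n}q\right)^{d}\le2^{-(v-1)}e^{3k\sqrt n}.$$
By (5), $\mathrm{Ent}(R_v\mid X_v)\ge(v-1)\log2-3k\sqrt n$. Summing in (4) proves the lemma. ∎

### 3.2. Coupling $H$ with the random graph

**Lemma 4** (Marton). *Let $H$ be any random graph on $[n]$ with $\mathrm{Ent}(H)\ge N\log2-\Delta$. Then $H$ can be coupled with $G\sim G(n,1/2)$ so that $D:=|E(G)\,\triangle\,E(H)|$ satisfies $\mathbb ED\le\sqrt{N\Delta/2}$.*

*Proof.* Let $\xi_1,\dots,\xi_N$ be the edge indicators of $H$, and let $p_i=\mathbb P(\xi_i=1\mid\xi_1,\dots,\xi_{i-1})$. Take independent uniform variables $U_1,\dots,U_N\in[0,1]$. For $i=1,\dots,N$ in turn, put the $i$th pair in $H$ if $U_i<p_i$, and in $G$ if $U_i<1/2$. Both graphs have the correct distribution, and $\mathbb ED=\sum_i\mathbb E|p_i-\frac12|$.

The binary entropy function $h$ satisfies $h'(\frac12)=0$ and $h''\le-4$, so $h(z)\le\log2-2(z-\frac12)^2$. By the chain rule and Cauchy–Schwarz,
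$$\Delta\ge\sum_{i=1}^N\mathbb E\big[\log2-h(p_i)\big]\ge2\sum_{i=1}^N\mathbb E\big[(p_i-\tfrac12)^2\big]\ge\frac{2(\mathbb ED)^2}N.\qquad∎$$

### 3.3. Repairing the cover: proof of Theorem 1(b)

Put $t=3k\log n$. Each size $|C_{i,a}|$ is binomial with mean $n/q$. The number of sets $C_{i,a}$ containing a given pair is binomial with mean $d/q\le2k$. Each of these variables $Z$ has mean at most $\frac14k\log n$, so
$$\mathbb P(Z\ge t)\le e^{-t}\,\mathbb Ee^Z\le e^{2\mathbb EZ-t}\le n^{-5/2}.$$
There are $qd+N\le n^2$ such variables. Thus whp $H$ has a $k$-cover of length $qd$ in which every set has at most $t$ vertices and every pair lies in at most $t$ sets.

By Lemmas 3 and 4, we can couple $H$ with $G\sim G(n,1/2)$ so that $\mathbb ED\le k^{1/2}n^{7/4}$. Whenever $H$ has a cover as above, modify it in two steps.

1. Replace each set $C$ that contains a pair of $E(H)\setminus E(G)$ by the edges of $G$ inside $C$, each taken as a two-element set.
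2. Add $k$ copies of each pair in $E(G)\setminus E(H)$.

Step 1 preserves the number of sets containing any edge of $G$, and does not increase it for any non-edge. It also leaves every pair of $E(H)\setminus E(G)$ uncovered. So after Step 2 we have a $k$-cover of $G$.

Each pair of $E(H)\setminus E(G)$ lies in at most $t$ sets, each of which is replaced by at most $t^2$ sets. Each pair of $E(G)\setminus E(H)$ adds $k\le t^3$ sets. Hence whp
$$\theta_k(G)\le qd+t^3D.$$

Finally, Markov's inequality and $k\le n^{1/20}$ give
$$\mathbb P\left(t^3D\ge\frac{n^2}{2k\log^2n}\right)\le54\,k^{9/2}n^{-1/4}\log^5n\le54\,n^{-1/40}\log^5n=o(1).$$
Together with (3), this shows that whp $\theta_k(G)\le33n^2/(k\log^2n)$. ∎
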